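\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sHom}{\mathop{\mathcal Hom}\nolimits}

\begin{document}
\title[Semiregular immersions are unobstructed]{A short proof that semiregular immersions are unobstructed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nishinou proved that a semiregular immersion of codimension one has unobstructed deformations. We prove this by a dimension count followed by an explicit formula for the deformation of the next order. The argument is a case of $T^1$-lifting, carried out by hand. Its only global input is the equality of dimensions in Serre duality, and it involves no obstruction class or residue calculation. It treats all dimensions at once and allows the domain to be singular or non-reduced.
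\end{abstract}
\maketitle

\section{Introduction}
This paper concerns a holomorphic map $\varphi\colon V\to X$ from a compact complex space to a complex manifold of dimension $n\geq 2$ which, locally on $V$, is the embedding of a hypersurface. Such a map is called an immersion of codimension one. It is \emph{semiregular} when the pull back
\[
H^{n-2}(X,K_X)\to H^{n-2}(V,\varphi^*K_X)
\]
is surjective, where $K_X$ is the canonical sheaf.

For embeddings, the fact that semiregularity removes the obstructions to deformation is due to Severi \cite{S} for curves on surfaces, to Kodaira and Spencer \cite{KS} for smooth divisors, and to Bloch \cite{B} for local complete intersections. Later treatments use the cotangent complex and Atiyah classes \cite{BF}, or differential graded Lie algebras \cite{I, IM}. Among these, \cite{BF} and \cite{I} also deal with maps, the latter with maps between compact K\"ahler manifolds. Nishinou \cite[Theorem 1]{N1} proved the following when $V$ is smooth or is a reduced curve with arbitrary singularities.

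\begin{thm}\label{thm:1}
Let $\varphi\colon V\to X$ be a semiregular immersion of codimension one from a compact complex space to a complex manifold. Then, for every $k\geq 1$, each $k$-th order deformation of $\varphi$ extends to order $k+1$. In particular, each first order deformation extends to all orders.
\end{thm}

Here $X$ need not be compact or K\"ahler, and $\varphi$ need not be generically injective.

The proof in \cite{N1} evaluates the obstruction. It writes the obstruction cocycle in terms of logarithms of local equations and describes its pairing with a canonical form by residues. This pairing is then computed by integration over shrinking circle bundles and by Stokes' theorem around each singular point. The case $n>2$ is treated separately.

The proof given here has two steps.
\begin{enumerate}
\item A cohomology class on $X$ can be pulled back by any deformation of $\varphi$. So semiregularity and a count of dimensions show that sections of the normal sheaf extend along any deformation (Proposition \ref{prop:lift}).
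\item In particular, the velocity of a $k$-th order deformation, which is a normal field defined to order $k-1$, extends to a normal field $v$ of order $k$. The solutions of the linear equation $\partial_tG=v(G)$ form the ideal of a deformation of order $k+1$ (Proposition \ref{prop:next}).
\end{enumerate}
Neither step refers to the singularities of $V$. Serre duality, which is applied to $V$ in \cite{N1}, is applied here to the deformations of $V$ as well. We need only the resulting equality of dimensions, so the pairing never has to be described.

The strategy of extending the velocity is the $T^1$-lifting principle of Ran \cite{R1} and Kawamata \cite{K}. Ran formulated it for maps between compact manifolds in \cite{R2}, where he noted that it suffices for the space of first order deformations to be deformation invariant. It was applied to semiregularity by Ran \cite{R3} and, in great generality, by Buchweitz and Flenner \cite[Sections 6 and 7]{BF}. These are the closest antecedents of our argument. Local equations are also differentiated in $t$ in \cite{N2}, where the proof then returns to the integrals of \cite{N1}. Our contribution is the short route to Theorem \ref{thm:1}: the hypothesis of the principle follows from one exact sequence, and the principle itself reduces to taking the kernel of one homomorphism. No result of these papers is used.

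The same two steps apply to immersions of local complete intersections of any codimension, an extension suggested in the introduction of \cite{N1}. We record this in Subsection \ref{subsec:higher}.

\section{Deformation of immersions}\label{sec:def}
We work in the complex analytic category. Let $\varphi\colon V\to X$ be an immersion of codimension one with $V$ compact. Thus each point of $V$ has a neighborhood which $\varphi$ maps isomorphically onto a subspace $\{f=0\}$ of an open subset of $X$, where no germ of the holomorphic function $f$ is zero. A reduced curve on a smooth surface is locally of this form, so both cases of \cite{N1} are included. Put
\[
A_k=\mathbb C[t]/t^{k+1},\qquad \mathcal R_k=\varphi^{-1}\mathcal O_X\otimes_{\mathbb C}A_k.
\]
The $\mathcal R_k$ are sheaves of rings on $V$, and $\mathcal O_V=\mathcal R_0/\mathcal I_0$, where $\mathcal I_0$ is locally generated by the non-zero-divisor $f$.

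A \emph{$k$-th order deformation} of $\varphi$ is a complex space $V_k$, flat over $A_k$ with central fiber $V$, together with a map $\varphi_k\colon V_k\to X$ extending $\varphi$. Its reduction to $A_j$, $j\leq k$, is written $\varphi_j\colon V_j\to X$. We recall the usual description by equations.

\begin{lem}\label{lem:ideal}
The formula $\mathcal O_{V_k}=\mathcal R_k/\mathcal I_k$ identifies the $k$-th order deformations of $\varphi$, up to isomorphism, with the ideals $\mathcal I_k\subset\mathcal R_k$ which are locally generated by a lift $F$ of a generator $f$ of $\mathcal I_0$.
\end{lem}
\begin{proof}
Given $\varphi_k$, the map $\mathcal R_k\to\mathcal O_{V_k}$ is surjective modulo the nilpotent element $t$, hence surjective. By flatness, its kernel satisfies $\mathcal I_k/t\mathcal I_k=\mathcal I_0$. So $f$ lifts locally to $\mathcal I_k$, and any lift is a generator, again because $t$ is nilpotent.

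Conversely, given $\mathcal I_k$, the ringed space $(V,\mathcal R_k/\mathcal I_k)$ is locally the subspace $\{t^{k+1}=F=0\}$ of an open subset of $X\times\mathbb C$. It is flat over $A_k$ because $\mathcal R_k$ is flat and $F$ is a non-zero-divisor modulo $t$ \cite[Corollary to Theorem 22.5]{Ma}.
\end{proof}

\begin{defn}
The \emph{normal sheaf} of $\varphi_k$ is $\nu_k=\sHom_{\mathcal R_k}(\mathcal I_k,\mathcal O_{V_k})$.
\end{defn}

A local section of $\nu_k$ is determined by its value on $F$, which is arbitrary. Hence $\nu_k$ is invertible on $V_k$, and
\[
\nu_k|_{V_j}=\sHom_{\mathcal R_k}(\mathcal I_k,\mathcal O_{V_j})=\nu_j\qquad (j\leq k).
\]

\subsection{Serre duality}
We use duality in the following numerical form, where $h^i=\dim_{\mathbb C}H^i$.

\begin{thm}[Serre duality, \cite{RR}]\label{thm:serre}
Let $\iota\colon Z\to Y$ be a map from a compact complex space, possibly non-reduced, to a complex manifold. Assume that, locally on $Z$, it is the embedding of a complete intersection of dimension $d$. Let $\mathcal N$ be its normal bundle and put $\omega_Z=\iota^*K_Y\otimes\det\mathcal N$. Then
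\[
h^i(Z,E)=h^{d-i}(Z,E^{\vee}\otimes\omega_Z)<\infty
\]
for every vector bundle $E$ on $Z$ and every integer $i$.\qed
\end{thm}

This is the duality theorem for compact complex spaces, with the dualizing sheaf written by the adjunction formula. That formula is canonical and local on $Z$, so $\iota$ need not be injective.

Apply this to $(\varphi_k,t)\colon V_k\to X\times\mathbb C$, whose local equations are $t^{k+1}$ and $F$. The global equation $t^{k+1}$ spans a trivial subbundle of the conormal bundle, with quotient $\nu_k^{\vee}$. So $\omega_{V_k}\cong\varphi_k^*K_X\otimes\nu_k$. Writing $d=n-1$ and $E_k=\varphi_k^*K_X$, we obtain
\begin{equation}\label{eq:dual}
h^{d}(E_k)=h^0(\nu_k),\qquad h^{d+1}(E_k)=0.
\end{equation}
These equalities hold for every deformation, whether or not $\varphi$ is semiregular.

\section{Construction of deformations}\label{sec:proof}
Fix $k\geq 1$ and a $k$-th order deformation $\varphi_k$ of $\varphi$.

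\subsection{Sections of the normal sheaf}

\begin{prop}\label{prop:lift}
If $\varphi$ is semiregular, then the restriction $H^0(\nu_k)\to H^0(\nu_{k-1})$ is surjective.
\end{prop}
\begin{proof}
By flatness, we have exact sequences
\[
0\to E_{k-1}\xrightarrow{\,t\,}E_k\to E_0\to 0,\qquad
0\to \nu_0\xrightarrow{\,t^k\,}\nu_k\to\nu_{k-1}\to 0.
\]
The surjection $\varphi^*\colon H^{d-1}(X,K_X)\to H^{d-1}(E_0)$ factors through $H^{d-1}(E_k)$ by way of $\varphi_k^*$. So $H^{d-1}(E_k)\to H^{d-1}(E_0)$ is surjective. Since $H^{d+1}(E_{k-1})=0$, the first sequence gives an exact sequence
\[
0\to H^{d}(E_{k-1})\to H^{d}(E_k)\to H^{d}(E_0)\to 0.
\]
By (\ref{eq:dual}), it follows that $h^0(\nu_k)-h^0(\nu_0)=h^0(\nu_{k-1})$. By the second sequence, the left hand side is the dimension of the image of $H^0(\nu_k)\to H^0(\nu_{k-1})$.
\end{proof}

\subsection{Expression of the next deformation}
Differentiation in $t$ is a derivation $\partial_t\colon\mathcal R_k\to\mathcal R_{k-1}$. The map
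\[
\theta\colon \mathcal I_k\to\mathcal O_{V_{k-1}},\qquad G\mapsto(\partial_tG)|_{V_{k-1}},
\]
is $\mathcal R_k$-linear by the Leibniz rule, because $G$ vanishes on $V_{k-1}$. Thus $\theta$ is an element of $H^0(\nu_{k-1})$, which we call the \emph{velocity} of $\varphi_k$.

\begin{prop}\label{prop:next}
Suppose that $\theta$ is the restriction of some $v\in H^0(\nu_k)$. Write $G\mapsto\bar G$ for the reduction $\mathcal R_{k+1}\to\mathcal R_k$. Then
\[
\mathcal I_{k+1}=\{\,G\in\mathcal R_{k+1}\;|\;\bar G\in\mathcal I_k,\ (\partial_tG)|_{V_k}=v(\bar G)\,\}
\]
is the ideal of a $(k+1)$-th order deformation extending $\varphi_k$.
\end{prop}
\begin{proof}
Let $\mathcal J\subset\mathcal R_{k+1}$ be the inverse image of $\mathcal I_k$. The map
\[
D\colon\mathcal J\to\mathcal O_{V_k},\qquad D(G)=(\partial_tG)|_{V_k}-v(\bar G),
\]
is $\mathcal R_{k+1}$-linear by the Leibniz rule, so its kernel $\mathcal I_{k+1}$ is an ideal. Since $v$ restricts to $\theta$, the values of $D$ lie in $t^k\mathcal O_{V_k}$. Also,
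\begin{equation}\label{eq:D}
D(t^{k+1}g)=(k+1)\,t^kg|_{V_k}\qquad(g\in\mathcal R_0).
\end{equation}

Locally, choose $F\in\mathcal J$ such that $\bar F$ generates $\mathcal I_k$. By (\ref{eq:D}), after subtracting a multiple of $t^{k+1}$ from $F$ we have $D(F)=0$. Any germ $G$ of $\mathcal I_{k+1}$ can be written as $HF+t^{k+1}g$ with $H\in\mathcal R_{k+1}$ and $g\in\mathcal R_0$. Applying $D$ gives $t^kg|_{V_k}=0$, so $g\in\mathcal I_0$ by flatness. As $F$ generates $\mathcal I_0$ modulo $t$, the term $t^{k+1}g$ is a multiple of $F$, and so is $G$. Thus $F$ generates $\mathcal I_{k+1}$ locally. By Lemma \ref{lem:ideal}, this ideal defines a deformation, and its reduction is $(\bar F)=\mathcal I_k$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Proposition \ref{prop:lift}, the velocity of $\varphi_k$ lifts to $H^0(\nu_k)$. By Proposition \ref{prop:next}, $\varphi_k$ extends to order $k+1$. The last assertion follows by induction on $k$.
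\end{proof}

\begin{rem}
For $n>2$, the compactness of $V$ is implicit in \cite{N1}, whose proof integrates over the fundamental class of $V$. It cannot be dropped. Take a smooth compact curve $C$ on a surface $S$ with a first order deformation which does not extend to all orders \cite[Lecture 22]{Mu}, and consider $V=C\times\mathbb C^2\subset S\times\mathbb C^2$. Since $V$ is covered by two Stein open subsets, $H^2(V,\varphi^*K_X)=0$, and the semiregularity condition holds trivially. But the induced first order deformation of $V$ does not extend to all orders, as one sees by restricting local equations to $S\times\{0\}$.
\end{rem}

\subsection{Higher codimensional case}\label{subsec:higher}
This subsection is not needed for Theorem \ref{thm:1}. Let $V$ be compact, and assume that $\varphi\colon V\to X$ is, locally on $V$, the embedding of a complete intersection of codimension $p$ and dimension $d=n-p\geq 1$. Lemma \ref{lem:ideal} holds with the same proof when $f$ is replaced by a regular sequence $f_1,\dots,f_p$ and $F$ by lifts $F_1,\dots,F_p$. The sheaf $\nu_k$ is then locally free of rank $p$, and $\omega_{V_k}\cong\varphi_k^*K_X\otimes\det\nu_k$. Put
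\[
E_k=\varphi_k^*K_X\otimes\wedge^{p-1}\nu_k\cong\nu_k^{\vee}\otimes\omega_{V_k}.
\]
Differentiating equations along vector fields of $X$ gives a map $\varphi_k^*T_X\to\nu_k$. Since $\Omega_X^{d+1}\cong K_X\otimes\wedge^{p-1}T_X$, this induces maps
\[
\rho_k\colon H^{d-1}(X,\Omega_X^{d+1})\to H^{d-1}(E_k)
\]
compatible with reduction of the order. As in \cite{B} and \cite[Section 2]{N2}, $\varphi$ is called semiregular if $\rho_0$ is surjective.

\begin{thm}
If $\varphi$ is semiregular in this sense, then for every $k\geq1$, each $k$-th order deformation of $\varphi$ extends to order $k+1$.
\end{thm}
\begin{proof}
Theorem \ref{thm:serre} again gives (\ref{eq:dual}). The surjection $\rho_0$ factors through $\rho_k$, so the proof of Proposition \ref{prop:lift} applies and the velocity lifts. Define $D$ as in Proposition \ref{prop:next}. By (\ref{eq:D}), the local generators of $\mathcal I_k$ have lifts $F_1,\dots,F_p$ in $\ker D$. A germ of $\ker D$ has the form $\sum H_iF_i+t^{k+1}g$, and applying $D$ gives $g\in\mathcal I_0$ as before. Hence $\ker D=(F_1,\dots,F_p)$ locally, and this ideal defines the required extension.
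\end{proof}

\begin{thebibliography}{99}
\bibitem{B} S. Bloch, \emph{Semi-regularity and de Rham cohomology}, Invent. Math. 17 (1972), 51--66.

\bibitem{BF} R.-O. Buchweitz and H. Flenner, \emph{A semiregularity map for modules and applications to deformations}, Compositio Math. 137 (2003), 135--210.

\bibitem{I} D. Iacono, \emph{A semiregularity map annihilating obstructions to deforming holomorphic maps}, arXiv:0707.2454.

\bibitem{IM} D. Iacono and M. Manetti, \emph{Semiregularity and obstructions of complete intersections}, Adv. Math. 235 (2013), 92--125.

\bibitem{K} Y. Kawamata, \emph{Unobstructed deformations. A remark on a paper of Z. Ran}, J. Algebraic Geom. 1 (1992), 183--190.

\bibitem{KS} K. Kodaira and D. C. Spencer, \emph{A theorem of completeness of characteristic systems of complete continuous systems}, Amer. J. Math. 81 (1959), 477--500.

\bibitem{Ma} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

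\bibitem{Mu} D. Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of Math. Studies 59, Princeton University Press, 1966.

\bibitem{N1} T. Nishinou, \emph{Obstructions to deforming maps from curves to surfaces}, arXiv:1901.11239.

\bibitem{N2} T. Nishinou, \emph{Deformation of pairs and semiregularity}, Pacific J. Math. 328 (2024), no. 2; arXiv:2009.01651.

\bibitem{RR} J.-P. Ramis and G. Ruget, \emph{Complexe dualisant et th\'eor\`emes de dualit\'e en g\'eom\'etrie analytique complexe}, Publ. Math. IH\'ES 38 (1970), 77--91.

\bibitem{R1} Z. Ran, \emph{Deformations of manifolds with torsion or negative canonical bundle}, J. Algebraic Geom. 1 (1992), 279--291.

\bibitem{R2} Z. Ran, \emph{Lifting of cohomology and unobstructedness of certain holomorphic maps}, Bull. Amer. Math. Soc. 26 (1992), 113--117.

\bibitem{R3} Z. Ran, \emph{Hodge theory and the Hilbert scheme}, J. Differential Geom. 37 (1993), 191--198.

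\bibitem{S} F. Severi, \emph{Sul teorema fondamentale dei sistemi continui di curve sopra una superficie algebrica}, Ann. Mat. Pura Appl. (4) 23 (1944), 149--181.
\end{thebibliography}

\end{document}
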